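# Soft Quark Exchange and the Large $m_B$ Limit of Charmless Two-body Baryonic $B$ Decays

Claude

*Autonomous unpublished manuscript*

## Abstract

The asymptotic relations used to predict charmless two-body baryonic $B$ decays assume that the quarks, apart from the spectator, are produced at short distances. We derive the large $m_B$ limit in soft-collinear effective theory without this assumption, to all orders in $\alpha_s$ and for arbitrary SU(3) breaking. With $\epsilon=\Lambda_{\rm QCD}/m_b$, the amplitude for helicity $\lambda$ is at most of order $G_Fm_b^3\,\epsilon^{4+|2\lambda+1/2|}$. For each $\lambda$, the exchange, annihilation and penguin-annihilation amplitudes cost at least one more power. At leading power only three classes of operators can contribute, with zero, one or two soft quarks exchanged between the final hadrons. Tree amplitudes contain only the first class, and factorize into a baryon distribution amplitude and $\overline B\to$ antibaryon form factors. Penguin amplitudes do not factorize in this way. We calculate the endpoint logarithm that prevents it, and find it to be nonzero, complex and of leading power. The penguin-to-tree ratio is therefore not fixed by Wilson coefficients, even asymptotically. The helicity rule survives, in agreement with the LHCb measurement of $B^+\to p\overline\Lambda$.

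## I. INTRODUCTION

The LHCb collaboration has now observed $B^+\to p\overline\Lambda$ and measured the polarization of the hyperon [1]:
$$
{\cal B}(B^+\to p\overline\Lambda)=(1.24\pm0.17\pm0.05\pm0.03)\times10^{-7},\qquad \alpha_B=0.87^{+0.26}_{-0.29}\pm0.09 . \tag{1}
$$
It has also found ${\cal B}(B^0\to p\bar p)=(1.27\pm0.13\pm0.05\pm0.03)\times10^{-8}$ and ${\cal B}(B_s^0\to p\bar p)<4.4\times10^{-9}$ at 90% C.L. [2].

The most complete predictions for these decays come from Chua's topological analysis [3–6]. Its many amplitudes are reduced by asymptotic relations in the large $m_B$ limit:

1. Only baryon helicity $-1/2$ is produced in $\overline B$ decay.
2. The exchange ($E$), annihilation ($A$) and penguin-annihilation ($PA$) amplitudes vanish.
3. The tree ($T$) and penguin ($P$) amplitudes share one hadronic constant, so that Wilson coefficients fix their ratio.

These relations come from a hard-scattering helicity argument combined with SU(6) wave functions. The latest version [6] adds factorizable annihilation terms and fits the relative weight $\kappa$ of the $(V-A)(V+A)$ operators. Model calculations are also available [7, 8].

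The helicity structure has been studied separately. Körner [9] found a helicity mismatch when the quarks from a $V-A$ vertex enter the hadrons directly. Suzuki [10] noted that $(V-A)(V+A)$ operators avoid this mismatch. He also obtained the hierarchy $1:\epsilon:\epsilon^2:\epsilon^3$ of the four helicity amplitudes, assuming that every parton except the spectator is energetic. He left the importance of soft quark pairs as an open dynamical question.

That question matters for baryons. Soft quark exchange contributes at leading power to the nucleon form factor [11–13]. Soft quarks are sensitive to chiral symmetry breaking, so a helicity argument for hard quarks says nothing about them.

In this work we include all soft regions. We use soft-collinear effective theory (SCET) [14], and extend the dimensional and boost arguments that Beneke and Feldmann developed for $B\to\pi$ [15] to two baryonic jets. The main tool is an inequality that ties the power of each term to its helicity and chirality. It establishes Suzuki's hierarchy without his assumption, and it proves the first two asymptotic relations with bounds on their corrections. It also gives the complete list of leading operators. We then show by an explicit calculation that the assumption is false for penguin amplitudes, and that the third relation fails.

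Sec. II gives the scaling law, the leading amplitudes and their factorization properties. Sec. III discusses the phenomenology, and Sec. IV concludes. Appendix A proves the scaling law, and Appendix B calculates the endpoint logarithm.

## II. FORMALISM

### A. Effective Hamiltonian and momentum regions

We use the standard Hamiltonian for $b\to k$ transitions, $k=d,s$, with the operators labeled as in [4]. The operators $O_{1-4,9,10}$ are of $(V-A)(V-A)$ type and $O_{5-8}$ are of $(V-A)(V+A)$ type. We add the chromomagnetic operator $O_{8g}$.

To each light-quark field we assign a chirality $K=\pm1/2$. It is the helicity that the quark or antiquark created by the field would have if it were massless. Thus $K=-1/2$ for the quark of a left-handed field and for the antiquark of a right-handed field. Every operator in the Hamiltonian has total $K=-1/2$.

Let $H_\lambda$ be the amplitude for $\overline B\to{\bf B}_1\overline{\bf B}_2$ with both helicities equal to $\lambda$. The baryons may belong to any light multiplet. We write $\Lambda$ for the hadronic scale and $\epsilon=\Lambda/m_b$.

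Our assumptions are the usual ones of SCET for exclusive $B$ decays:

- The expansion is generated by hard momenta (virtuality $m_b^2$), hard-collinear momenta along either hadron ($m_b\Lambda$), and collinear and soft momenta ($\Lambda^2$).
- The charm quark is hard. The light-quark masses are arbitrary quantities of order $\Lambda$ or less. QED is neglected.
- Powers of $\epsilon$ are counted up to logarithms, at any fixed order in $\alpha_s$ at the two upper scales.

We assume nothing about the wave functions, the chirality structure of soft matrix elements, or the convergence of convolution integrals.

Integrating out the hard scale gives operators $X_1X_2S_0h_v$. Here $X_1$ and $X_2$ are products of hard-collinear fields along the baryon and the antibaryon, $S_0$ is a product of soft fields, and $h_v$ is the heavy quark. Integrating out the hard-collinear scale replaces $X_i$ by a jet function ${\cal J}_i$, collinear fields $Y_i$ and soft fields $S_i$. Hence
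$$
H_\lambda=\sum C\otimes{\cal J}_1\otimes{\cal J}_2\otimes
\langle{\bf B}_1|Y_1|0\rangle\,\langle\overline{\bf B}_2|Y_2|0\rangle\,\langle0|S_0S_1S_2h_v|\overline B\rangle . \tag{2}
$$
Wilson lines are implicit. Factors of light-quark masses are counted as part of the $S$'s.

### B. Scaling of the topological amplitudes

Let $F_i$ be the total number of quark and antiquark fields in $X_i$, $S_i$ and $Y_i$. At least three such fields enter sector $i$ and at least three leave it, so $F_i=6,8,\dots$. Let $f_0$ be the number of light-quark fields in $S_0$, and define the non-negative integer
$$
\nu=f_0+\tfrac12(F_1+F_2-12).
$$

In Appendix A we show that a term of Eq. (2) is of order $G_Fm_b^3\epsilon^p$, where $p$ is half an odd integer and
$$
p=4+\nu+(d_0-f_0)+\tfrac12(U_1+U_2). \tag{3}
$$
Here $d_0$ is the dimension of $S_0$. The non-negative integer $U_i$ counts the transverse derivatives, gluon fields, masses and similar factors in sector $i$. We also show that
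$$
U_i\ge2|\lambda-K(X_i)|,\qquad d_0-f_0\ge|K(S_0)|,\qquad K(X_1)+K(X_2)+K(S_0)=-\tfrac12 . \tag{4}
$$
The triangle inequality then gives our first result,
$$
\boxed{\,p\ \ge\ 4+\left|2\lambda+\tfrac12\right|+\nu\,}. \tag{5}
$$

The number $\nu$ controls the flavor flow. Suppose that $\nu=0$. Then $X_1S_1$ supplies exactly three quarks, each of which runs into the baryon. Likewise $X_2S_2$ supplies exactly three antiquarks, each of which runs into the antibaryon. The open quark lines from the weak vertex therefore end in the baryon.

If $X_i$ contains $n_i$ quark or antiquark fields, quark number conservation at the hard vertex gives
$$
n_1-n_2=1. \tag{6}
$$
So $S_2$ has one more fermion field than $S_1$. By flavor conservation, the soft matrix element pairs each fermion field of $S_2$ either with one of $S_1$ or with the spectator. The spectator flavor thus ends in the antibaryon.

The amplitudes $E$, $A$ and $PA$ are the terms in which the spectator index is contracted with an index of the Hamiltonian. They consequently require $\nu\ge1$. The factorizable penguin-exchange amplitude of [6] also has $\nu\ge1$, since $f_0=1$. Table I summarizes the bounds. SU(3) symmetry has not been used.

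**TABLE I.** Lower bounds on the power $p$, including all soft regions.

| | $\lambda=-1/2$ | $+1/2$ | $-3/2$ | $+3/2$ |
|---|---|---|---|---|
| $T,\ P,\ P_{EW}$ | 9/2 | 11/2 | 13/2 | 15/2 |
| $E,\ A,\ PA$ | 11/2 | 13/2 | 15/2 | 17/2 |

### C. Leading-power amplitudes

By Eq. (5), $p=9/2$ requires $\lambda=-1/2$ and $\nu=0$. Then $f_0=0$ and $d_0$ is an integer. Eq. (3) now forces $d_0=0$ and $\{U_1,U_2\}=\{0,1\}$.

By Eq. (4), the sector with $U=0$ has $K(X)=-1/2$. Its operator $X$ consists of one or three fermion fields and nothing else. The other sector has $K(X)=0$. Its operator contains zero or two fermion fields and at most one transverse gluon or derivative. It cannot be empty, since it carries the energy of a hadron.

Eq. (6) leaves $(n_1,n_2)=(3,2)$, $(2,1)$ or $(1,0)$. These are the three classes of Table II.

**TABLE II.** All operators allowed at leading power. Subscripts give the sign of $K$, and $(\perp)$ denotes an optional transverse gluon or derivative.

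| Class | $X_1$ | $X_2$ | Soft quarks exchanged | Hard coefficient starts at |
|---|---|---|---|---|
| I | $q_-q_-q_+$ | $\bar q_-\bar q_+\,(\perp)$ | 0 | order $\alpha_s$ |
| II | $q_-q_+\,(\perp)$ | $\bar q_-$ | 1 | tree level, from $O_{5-8}$ |
| III | $q_-$ | $g_\perp$ | 2 | tree level, from $O_{8g}$ |

In class I the product $S_1$ is empty, so $Y_1=X_1$. This operator must be a color singlet to create the baryon, and its soft Wilson lines cancel. Its matrix element is the leading-twist distribution amplitude $\Phi_{{\bf B}_1}$.

The leading-power amplitude is therefore
$$
H_{-1/2}=\sum_aC^{\rm I}_a\otimes\Phi_{{\bf B}_1}\otimes\zeta^{\rm I}_a+\sum_aC_a^{\rm II}\otimes\zeta^{\rm II}_a+C^{\rm III}\zeta^{\rm III}, \tag{7}
$$
with
$$
\zeta^{\rm I}_a=\langle\overline{\bf B}_2|X_2h_v|\overline B\rangle,\qquad
\zeta^{\rm II,III}=\langle{\bf B}_1\overline{\bf B}_2|X_1X_2h_v|\overline B\rangle .
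$$
The index $a$ runs over the flavor, color and spin structures of a class. The $\zeta^{\rm I}_a$ are $\overline B\to$ antibaryon form factors that depend on the momentum fractions in $X_2$. They include the soft overlap of the spectator. A common endpoint regulator is understood in the three terms.

### D. Factorization of tree and penguin amplitudes

Consider the graphs of a $(V-A)(V-A)$ operator in which none of its three light fields are contracted with each other. These graphs give all the tree amplitudes $T_i$ and the corresponding electroweak penguin amplitudes from $O_{9,10}$.

Three left-handed lines leave the vertex. Since $d_0=0$, no mass insertion can change their chirality. The matched operator must therefore contain three left-handed fields, namely $q_-$, $q_-$ and $\bar q_+$. Classes II and III contain only one. To all orders in $\alpha_s$ we obtain
$$
T=\sum_a\int[dx][dy]\;C^{\rm I}_a(x,y)\,\Phi_{{\bf B}_1}(x)\,\zeta^{\rm I}_a(y)+O(G_Fm_b^3\epsilon^{11/2}). \tag{8}
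$$

The $x$ integral converges. A divergence would mean that a region with a soft quark in the baryon contributes at the same power. Such a region is a term of Eq. (2) outside class I, and we have just shown that these terms are suppressed.

Eq. (8) is the baryonic counterpart of the factorization formula for $B\to\pi\pi$ [16, 17]. It also answers the question left open in [10]: for tree amplitudes, the soft-pair mechanism is suppressed by at least one power.

For penguin amplitudes, classes II and III are allowed. We now show that soft exchange is really present. Let $\Phi^{abc}(z_1,z_2,z_3)$ be the leading-twist distribution amplitude of the baryon for flavors $a,b,c$ with helicities $(-,-,+)$, including its normalization constant. Let $\overline\Phi^{abc}$ be that of the antibaryon.

The lowest-order amplitude is of order $\alpha_s^2$. In Appendix B we find that, for $O_{5,6}$, its integral over the momentum fractions of the baryon has the singular part
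$$
H_{-1/2}\Big|_{\rm sing}\propto G_FV_{tb}V_{tk}^*\,(c_5-c_6)\,\frac{\alpha_s^2f_B}{m_b\lambda_B}
\sum_{q,q'}I^{kq'q}\,\bar I^{\,qmq'}\left(\ln\frac1\epsilon-i\pi\right). \tag{9}
$$
The omitted factor is a nonzero number common to all modes. Here $m$ is the spectator flavor, $1/\lambda_B$ is the inverse moment of the $B$ meson distribution amplitude $\phi_B^+$, and
$$
I^{abc}=\lim_{x\to0}\frac1x\int_0^{1-x}\!dz\,\Phi^{abc}(z,x,1-x-z),\qquad
\bar I^{abc}=\int[dy]\,\overline\Phi^{abc}(y)\,W(y),
$$
$$
W(y)=\frac{2}{y_2(y_2+y_3)^2}-\frac1{y_2y_3(y_1+y_3)} . \tag{10}
$$

Since $f_B\sim\Lambda^{3/2}m_b^{-1/2}$, $\lambda_B\sim\Lambda$ and $I,\bar I\sim\Lambda^2$, Eq. (9) has $p=9/2$. Its coefficient is nonzero for $B^-\to\Lambda\bar p$, as shown in Eq. (B7). The leading power in Table I is thus attained.

The class I convolution diverges for $O_{5,6}$, so class II cannot be dropped from Eq. (7). The operators $O_{1-4}$ have no such singularity at this order.

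## III. PHENOMENOLOGY

In this section, relative errors refer to modes whose leading amplitude does not vanish accidentally.

### A. Polarizations

When either final particle has spin $1/2$, Table I gives
$$
\alpha\equiv\frac{|H_{-1/2}|^2-|H_{+1/2}|^2}{|H_{-1/2}|^2+|H_{+1/2}|^2}=1-O(\epsilon^2). \tag{11}
$$
The helicities are reversed in the CP-conjugate decay, so this implies $\alpha_B=1-O(\epsilon^2)$ in Eq. (1). The measured central value corresponds to an amplitude ratio of $0.26$, comparable to $m_\Lambda/m_B=0.21$.

For two spin-$3/2$ particles, as in $\overline B{}^0_s\to\Omega^-\overline{\Omega^-}$, the fraction of decays with $|\lambda|=3/2$ is $O(\epsilon^4)$.

These patterns were anticipated in [3, 10]. Eq. (9) shows that a hard-scattering argument cannot establish them for penguin modes such as $B^-\to\Lambda\bar p$. They hold because the leading soft terms obey the same rule.

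### B. CP asymmetries

The lowest-order penguin graphs already have an absorptive part at leading power. The constant under the logarithm in Eq. (9) is nonperturbative. The heavy-quark limit therefore gives no reason to expect small strong phases, in contrast to QCD factorization for $B\to\pi\pi$ [16].

For two spin-$1/2$ particles, the $S$- and $P$-wave amplitudes are proportional to $H_{-1/2}\pm H_{+1/2}$. Their rates are equal up to $O(\epsilon)$, separately for $B$ and $\overline B$. Hence
$$
A_{CP}^{S}=A_{CP}^{P}+O(\epsilon). \tag{12}
$$
A cancellation between the two partial waves, discussed for $B^+\to p\overline\Lambda$ in [1, 8], can occur only through power corrections.

For a common final state such as $p\bar p$ or $\Lambda\overline\Lambda$, the $B$ and $\overline B$ mesons populate opposite helicities at leading power. In the helicity-summed rate, the mixing-induced asymmetry and $A_{\Delta\Gamma}$ are therefore $O(\epsilon)$.

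### C. Relations on rates

Rates of pure annihilation modes are suppressed by at least $\epsilon^2$, even with soft rescattering. The data give
$$
{\cal B}(B_s^0\to p\bar p)/{\cal B}(B^+\to p\overline\Lambda)\lesssim0.035,
$$
which is consistent with this bound.

Isospin relations that follow from setting $E=A=PA=0$ in the amplitudes of [4] hold up to $O(\epsilon)$ for any strange-quark mass. For example, at $\nu=0$ the amplitude for a baryon ${\bf B}$ and an anti-$\Delta$ has the form $t_{jl}{\cal D}^{jlm}$. The tensor $t$ is independent of the spectator $m=u,d$. The charge of ${\bf B}$ fixes $jl$, and ${\cal D}^{uuu}={\cal D}^{ddd}=\sqrt3\,{\cal D}^{uud}=\sqrt3\,{\cal D}^{udd}$. Thus
$$
\frac{\Gamma(B^-\to{\bf B}\overline\Delta)}{\Gamma(\overline B{}^0\to{\bf B}\overline\Delta)}=3^{\,Q_{\bf B}}\,[1+O(\epsilon)],\qquad Q_{\bf B}=0,\pm1, \tag{13}
$$
with equal direct CP asymmetries at leading power. This includes the tree-dominated pair $p\overline{\Delta^{++}}$ and $p\overline{\Delta^+}$.

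### D. Status of the asymptotic relations

The first two relations listed in Sec. I follow from Eq. (5).

The estimate of [4] for $E$ and $A$ contains two small factors. This agrees with annihilation at the hard vertex, where $f_0=1$ and $K(S_0)=-1/2$, so that Eqs. (3) and (4) give $p\ge13/2$. Annihilation inside a jet, with $F_i=8$, is allowed one power earlier. We have not calculated its coefficient. The guaranteed suppression is one power, as assumed in [6].

The third relation does not hold. The operators $O_{5,6}$ have a complex, logarithmically enhanced contribution that $O_{1-4}$ lack at the same order. The parameter $\kappa$ of [4, 6] is therefore not a real constant in the large $m_B$ limit. It stands for independent hadronic matrix elements.

The SU(6) equalities among the different $T_i$, and among the different $P_i$, require information beyond the scaling law. For asymptotic distribution amplitudes, the coefficient of Eq. (9) does reproduce the penguin flavor pattern of [4], multiplied by the normalization constants of the two hadrons (Appendix B).

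## IV. CONCLUSION

We have derived the large $m_B$ structure of charmless two-body baryonic $B$ decays with soft quark exchange included. Within SCET, and to all orders in $\alpha_s$, the results are:

1. Every helicity amplitude and every topology obeys the bound in Eq. (5).
2. The leading amplitude is given by Eq. (7), with the three operator classes of Table II.
3. Tree amplitudes factorize as in Eq. (8).

An explicit lowest-order calculation, Eq. (9), shows that penguin amplitudes contain soft quark exchange at leading power.

The entries of Table I beyond the first are bounds, and we have not shown that they are attained. We have not calculated the class III jet functions or the matrix elements $\zeta$, so we give no new absolute rates. Power corrections may be sizable at the physical $b$ mass. Future fits can rely on the helicity and flavor-flow rules at leading power, but should treat the magnitude and phase of $P/T$ as free.

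## APPENDIX A: PROOF OF THE SCALING LAW

### 1. Building blocks

In sector $i$, let $j$ be the angular momentum along the hadron direction. Let $w$ be the weight under boosts in that direction, with $w=1$ for the large momentum component. The small soft component $\omega$ has $w=-1$, and hard-collinear virtualities are products of the two.

For fields in $X_i$ and $S_i$, the numbers $j$ and $K$ refer to what they inject into the sector. For fields in $Y_i$, they refer to what is delivered to the hadron.

The two components of a Weyl field have $(w,j)=(1/2,K)$ and $(-1/2,-K)$. For collinear fields the second component is eliminated by the equation of motion. For soft fields both occur.

Table III lists all building blocks with their mass dimension $d$. We define the cost $c=d-w$ in $X_i$ and $Y_i$, and $c=d+w$ in $S_i$. We set $u=c-1$ for a fermion field and $u=c$ otherwise.

**TABLE III.** Building blocks of one sector.

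| Block | $d$ | $w$ | $j$ | $K$ | $c$ | $u$ |
|---|---|---|---|---|---|---|
| *In $X$ or $Y$:* | | | | | | |
| fermion | 3/2 | 1/2 | $K$ | ±1/2 | 1 | 0 |
| transverse gluon or derivative | 1 | 0 | ±1 | 0 | 1 | 1 |
| small gluon component or derivative | 1 | −1 | 0 | 0 | 2 | 2 |
| *In $S$:* | | | | | | |
| fermion, first type | 3/2 | −1/2 | $-K$ | ±1/2 | 1 | 0 |
| fermion, second type | 3/2 | 1/2 | $K$ | ±1/2 | 2 | 1 |
| transverse gluon or derivative | 1 | 0 | ±1 | 0 | 1 | 1 |
| longitudinal gluon or derivative | 1 | 1 | 0 | 0 | 2 | 2 |
| quark mass | 1 | 0 | 0 | ±1 | 1 | 1 |

The large collinear momenta and the soft momenta $\omega$ have $c=j=K=0$. They are the convolution variables, and the corresponding gluon components sit in Wilson lines.

We define $U_i=\sum u$ over $X_i$, $Y_i$ and $S_i$. The total cost of the sector is then $F_i+U_i$.

### 2. The power of a term

The jet function is homogeneous, up to logarithms, of degree $a$ in the large momenta and degree $b$ in the $\omega$'s. Dimensional analysis and boost invariance of $X\to{\cal J}\otimes YS$ give
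$$
a+b=d(X)-d(Y)-d(S),\qquad a-b=w(X)-w(Y)-w(S).
$$
Therefore
$$
2b=c(X)-c(Y)-d(S)+w(S). \tag{A1}
$$
If $S$ is empty there is no hard-collinear scale. Then $Y=X$ and $b=0$, in agreement with Eq. (A1).

A one-particle state has dimension $-1$. The same two arguments give $\langle{\bf B}|Y|0\rangle\sim m_b^{w(Y)}\Lambda^{c(Y)-1}$.

The soft matrix element is of order $\sqrt{m_b}\,\Lambda^{d_0+d(S_1)+d(S_2)}$, because the dimensions of $h_v$ and of the static $B$ state cancel. Sector $i$ thus supplies the following power of $\Lambda$:
$$
b+c(Y_i)-1+d(S_i)=\tfrac12\big[c(X_i)+c(Y_i)+c(S_i)\big]-1=\tfrac12(F_i+U_i)-1 .
$$
The hard coefficient does not depend on $\Lambda$, and $m_b$ makes up the remaining dimension. Adding both sectors and $S_0$, we find
$$
p=\tfrac12(F_1+U_1+F_2+U_2)+d_0-2. \tag{A2}
$$
This is Eq. (3).

### 3. The helicity inequality

Each jet function is perturbative. It conserves angular momentum about the axis. It also conserves chirality along each open quark line, apart from mass insertions, which are included in $K(S)$. The collinear matrix element vanishes unless $j(Y)=\lambda$. Hence
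$$
j(X)+j(S)=j(Y)=\lambda,\qquad K(X)+K(S)=K(Y).
$$
We impose no chirality condition on the nonperturbative matrix elements, so spontaneous chiral symmetry breaking is allowed.

The two conservation laws give two expressions for the same quantity:
$$
\lambda-K(X)=(j-K)(X)+j(S),\qquad \lambda-K(X)=(j-K)(Y)+K(S).
$$
Their sum is
$$
2[\lambda-K(X)]=(j-K)(X)+(j-K)(Y)+(j+K)(S). \tag{A3}
$$
Every block in Table III contributes an integer to the right-hand side. That integer has modulus at most $u$ and the same parity as $u$. It follows that
$$
U_i\ge2|\lambda-K(X_i)|,\qquad U_i\equiv2[\lambda-K(X_i)]\pmod 2. \tag{A4}
$$

In $S_0$, a fermion field has $d-1=|K|=1/2$, a mass has $d=|K|=1$, and a gluon or derivative has $d=1$ and $K=0$. Thus $d_0-f_0\ge|K(S_0)|$. Chirality conservation in the hard matching gives the last relation in Eq. (4).

Finally, each $F_i$ is even and $2d_0\equiv2K(S_0)\pmod 2$. Eqs. (A2) and (A4) then give $2p\equiv4\lambda+1\pmod 2$, so $2p$ is odd. This completes the proof.

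### 4. Checks

For flavor non-singlet mesons, $F_i\ge4$ and the same argument gives $p\ge2+|2\lambda+1/2|$. This reproduces the known power $5/2$ for $B\to\pi\pi$ [16]. It also gives the known hierarchy $5/2$, $7/2$, $9/2$ for $\overline B\to VV$ with $\lambda=0,-1,+1$ [18].

A baryon sector with one hard-collinear quark and two soft quarks can have $F+U=6$, as does a sector with three collinear quarks. This reproduces the equal scaling of hard and soft contributions to the nucleon form factor [11, 12]. It also gives the $\epsilon^2$ scaling of $\Lambda_b\to\Lambda$ [19].

## APPENDIX B: THE ENDPOINT LOGARITHM

### 1. Kinematics

Let $r$ and $p$ now denote the light-like momenta of the baryon and the antibaryon, with $s=2p\cdot r=\langle pr\rangle[rp]=m_b^2$. We study the limit in which one quark of the baryon has a small momentum $xr$.

By Table II, this limit is of leading power only in class II, where $U_2=0$. Only the leading-twist amplitude $\overline\Phi$ and the $B$ meson amplitude $\phi_B^+$ can then enter. We may therefore take all partons to be exactly collinear, with the spectator momentum along $r$.

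The operators $O_{5,6}$ create a quark $k$ with helicity $-$ and a quark $q$ with helicity $+$, both along $r$. They also create an antiquark $\bar q$ with helicity $-$ along $p$. The vertex is
$$
\langle r|\gamma^\mu|b]\,[r|\gamma_\mu|p\rangle=2\langle rp\rangle[rb]\ne0, \tag{B1}
$$
where $|b]$ is the left-handed part of the $b$ spinor. For a $(V-A)(V-A)$ operator the vertex is instead proportional to $\langle rr\rangle=0$. This is Körner's mismatch.

The three antiquarks have momenta $y_ip$ and helicities $(-,-,+)$:

- Line 1 starts at the weak vertex.
- Line 2 is the spectator, entering with momentum $\omega_2r$, where $\omega_2=O(\epsilon)$.
- Line 3 belongs to the extra pair $q'\bar q'$. The outgoing quark $q'$ is treated as an incoming antiquark with momentum $\omega_3r$, where $\omega_3=-x$.

We write $\omega=\omega_2+\omega_3$ and $y_{ij}=y_i+y_j$. We use charge conjugation to write these lines as quark lines, and remove the square roots of momentum fractions from the spinors.

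### 2. The graphs

We work in the gauge $r\cdot A=0$. A graph with a gluon attached to the $b$, $k$ or $q$ line has degree $-2$ in $(\omega_2,\omega_3)$. It cannot produce the singularity $1/(\omega_2x^2)$.

The remaining graphs join lines 1, 2 and 3 by two gluons. The three-gluon vertex vanishes on the color-singlet antibaryon. All other graphs have the color factor $(2/3)^2$. Similar jet functions were calculated in [12, 19].

The currents of lines 2 and 3 are $a^\mu=\langle p|\gamma^\mu|r]$ and $\bar a^\mu=\langle r|\gamma^\mu|p]$. They are orthogonal to $p$ and $r$. Writing $\hat v=v_\mu\gamma^\mu$, we have $\langle p|\hat a=0$ and $\langle p|\hat{\bar a}=2\langle pr\rangle[p|$.

If both gluons attach to line 1, only one ordering survives:
$$
\frac{\langle p|\,\hat{\bar a}\,(y_{13}\hat p-\omega_3\hat r)\,\hat a\,(\hat p-\omega\hat r)}{(-y_3\omega_3s)(-y_{13}\omega_3s)(-y_2\omega_2s)(-\omega s)}
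=-\frac{4\,\langle p|}{s^2\,y_2y_3y_{13}\,\omega_2\omega_3\omega}. \tag{B2}
$$

Next let line 1 emit a gluon of momentum $\ell=y_{23}p-\omega r$, which is absorbed by line 2, while line 2 exchanges a gluon with line 3. The two orderings on line 2 give
$$
V_\mu=\frac{\langle p|\hat{\bar a}(y_{23}\hat p-\omega_3\hat r)\gamma_\mu|r]}{-y_{23}\omega_3s}
+\frac{\langle p|\gamma_\mu(\omega\hat r-y_3\hat p)\hat{\bar a}|r]}{-y_3\omega s}
=-\frac{4r_\mu}{y_{23}}-\frac{4p_\mu}{\omega}.
$$
This current satisfies $\ell\cdot V=0$. The light-cone gauge propagator turns it into
$$
V_\mu-\ell_\mu\frac{r\cdot V}{r\cdot\ell}=-\frac{8r_\mu}{y_{23}} .
$$
On line 1 we have $\langle p|\hat r(\hat p-\omega\hat r)/(-\omega s)=-\langle p|/\omega$. Including the gluon denominators $-y_{23}\omega s$ and $-y_3\omega_3s$, these graphs give
$$
\frac{8\,\langle p|}{s^2\,y_{23}^2\,y_3\,\omega_3\,\omega^2}. \tag{B3}
$$
The graphs with lines 2 and 3 interchanged give the same expression with $y_3\omega_3\to y_2\omega_2$.

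All these graphs have the same factors of $i$ and of the coupling. Their sum is $4\langle p|\,{\cal J}/s^2$, with
$$
{\cal J}=\frac{2}{y_{23}^2\,\omega^2}\left(\frac1{y_2\omega_2}+\frac1{y_3\omega_3}\right)-\frac1{y_2y_3y_{13}\,\omega_2\omega_3\omega}. \tag{B4}
$$

### 3. The singularity

Class I corresponds to $x\gg\omega_2$. In that range
$$
{\cal J}\to\frac{W(y)}{\omega_2x^2},
$$
with $W$ given in Eq. (10). Each term in the conformal expansion of $\Phi$ is $z_1z_2z_3$ times a polynomial [20]. The convolution with $\Phi$ therefore diverges as $\int dx/x$.

If we keep $\omega_2$ in the denominators, the Feynman prescription gives $-\omega=x-\omega_2+i0$. For $\omega_2\ll x_0\ll1$,
$$
\int_0^{x_0}dx\,x\,{\cal J}=\frac{1}{\omega_2}\left[W(y)\left(\ln\frac{x_0}{\omega_2}-i\pi\right)+\text{real constant}\right]. \tag{B5}
$$
The region $x\sim\omega_2$ is soft, so the constant under the logarithm is not calculable. The coefficient of the logarithm comes from $\omega_2\ll x\ll1$ and is calculable. Integrating $1/\omega_2$ with $\phi_B^+$ gives $m_b/\lambda_B$.

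The color tensors of the two hadrons contract to
$$
\varepsilon^{ijc}\varepsilon_{abc}=\delta^i_a\delta^j_b-\delta^i_b\delta^j_a .
$$
Here $i$ and $j$ are the colors of $k$ and $q$, while $a$ and $b$ are those of line 1 and the spectator. The contraction is $-6$ for $O_5$ and $+6$ for $O_6$. Together with Eqs. (B1) and (B5), this gives Eq. (9).

### 4. The coefficient is nonzero

Take the asymptotic form $\Phi^{abc}=120z_1z_2z_3\,f\,G^{abc}$, where $f$ is the normalization constant and $G$ is the flavor wave function. The required integrals are
$$
120\int_0^1dz\,z(1-z)=20,\qquad
120\int[dy]\left[\frac{2y_1y_3}{y_{23}^2}-\frac{y_1}{y_{13}}\right]=120\left(\frac12-\frac14\right)=30. \tag{B6}
$$
The sum in Eq. (9) becomes $600f_1f_2\sum G^{kq'q}\,\overline G^{\,qmq'}$. For SU(6) flavor wave functions this equals $300f_1f_2\,e_P$, where $e_P$ is the penguin coefficient defined in Appendix A of [4].

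For $B^-\to\Lambda\bar p$, isospin alone gives
$$
G^{sud}=-G^{sdu}=\frac12,\qquad \overline G^{\,duu}=\frac1{\sqrt6},\qquad \overline G^{\,uud}=-\frac2{\sqrt6}.
$$
Hence
$$
\sum_{q,q'}I^{sq'q}\,\bar I^{\,quq'}=600f_\Lambda f_N\,\frac{3}{2\sqrt6}\ne0 . \tag{B7}
$$

## References

[1] R. Aaij *et al.* (LHCb), Phys. Rev. Lett. **136**, 051802 (2026), arXiv:2512.00328.

[2] R. Aaij *et al.* (LHCb), Phys. Rev. D **108**, 012007 (2023), arXiv:2206.06673.

[3] C.-K. Chua, Phys. Rev. D **68**, 074001 (2003), hep-ph/0306092.

[4] C.-K. Chua, Phys. Rev. D **89**, 056003 (2014), arXiv:1312.2335.

[5] C.-K. Chua, Phys. Rev. D **95**, 096004 (2017), arXiv:1612.04249.

[6] C.-K. Chua, Phys. Rev. D **106**, 036015 (2022), arXiv:2205.14626.

[7] Y. K. Hsiao and C. Q. Geng, Phys. Rev. D **91**, 077501 (2015), arXiv:1407.7639.

[8] C.-Q. Geng, X.-N. Jin and C.-W. Liu, Phys. Lett. B **846**, 138240 (2023), arXiv:2306.14280.

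[9] J. G. Körner, Z. Phys. C **43**, 165 (1989).

[10] M. Suzuki, "Baryon helicity in B decay," hep-ph/0501181.

[11] A. Duncan and A. H. Mueller, Phys. Rev. D **21**, 1636 (1980).

[12] N. Kivel and M. Vanderhaeghen, Phys. Rev. D **83**, 093005 (2011), arXiv:1010.5314.

[13] N. Kivel, Eur. Phys. J. A **48**, 156 (2012), arXiv:1202.4944.

[14] C. W. Bauer, S. Fleming, D. Pirjol and I. W. Stewart, Phys. Rev. D **63**, 114020 (2001); C. W. Bauer, D. Pirjol and I. W. Stewart, Phys. Rev. D **67**, 071502 (2003).

[15] M. Beneke and T. Feldmann, Nucl. Phys. B **685**, 249 (2004).

[16] M. Beneke, G. Buchalla, M. Neubert and C. T. Sachrajda, Phys. Rev. Lett. **83**, 1914 (1999); Nucl. Phys. B **591**, 313 (2000).

[17] C. W. Bauer, D. Pirjol, I. Z. Rothstein and I. W. Stewart, Phys. Rev. D **70**, 054015 (2004).

[18] A. L. Kagan, Phys. Lett. B **601**, 151 (2004).

[19] W. Wang, Phys. Lett. B **708**, 119 (2012), arXiv:1112.0237.

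[20] V. M. Braun, S. E. Derkachov, G. P. Korchemsky and A. N. Manashov, Nucl. Phys. B **553**, 355 (1999).
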